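\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Similarity to Bergman shifts]{An elementary proof of the curvature criterion for similarity to a backward Bergman shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
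Douglas, Kwon and Treil used the curvature of the eigenvector bundle to decide when an $n$-hypercontraction is similar to the backward shift on a Hardy or weighted Bergman space. We give a short, self-contained proof of their theorem. It uses the Beurling--Lax theorem and the mean value inequality for one explicit subharmonic function. It needs no model theorem, Carleson measure, corona theorem or analytic projection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
\begin{itemize}
\item[$\D$, $\T$] the open unit disk and the unit circle; integrals over $\T$ are taken with respect to normalized arc length;\smallskip
\item[$\Delta$] the operator $\p\db$, where $\p=\p/\p z$ and $\db=\p/\p\bar z$; for holomorphic $h$ we write $h'=\p h$, so that $\Delta|h|^2=|h'|^2$;\smallskip
\item[$|\cdot|$] the norm of a vector, or the \emph{Hilbert--Schmidt} norm of an operator;\smallskip
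\item[$\|\cdot\|$] the norm in a Hilbert space of functions;\smallskip
\item[$H^2_E$] the Hardy space of functions with values in a Hilbert space $E$.
\end{itemize}
\smallskip
Hilbert spaces are complex and separable, and inner products are linear in the first variable.

\setcounter{section}{-1}
\section{Introduction}

Suppose that the eigenvectors of an operator $T$ span the space and form a holomorphic vector bundle over $\D$. Cowen and Douglas \cite{CD} showed how the geometry of such a bundle classifies operators up to unitary equivalence. We are concerned with what it says about \emph{similarity}, that is, about the relation $TA=AS$ with $A$ bounded and invertible, when $S$ is a backward shift.

For contractions, M.~Uchiyama \cite{U} derived a similarity criterion from the corona theorem. Kwon and Treil \cite{KT} then found a criterion in terms of curvature for the backward shift on the Hardy space. Douglas, Kwon and Treil \cite{DKT} extended it to $n$-hypercontractions and weighted Bergman spaces. Their result is Theorem \ref{main} below.

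The proof in \cite{DKT} starts from Agler's model theorem \cite{Agler}. It obtains necessity from Carleson measure estimates. For sufficiency it invokes the theorem of Treil and Wick \cite{TW2} on bounded analytic projections, which carries the main difficulty, and then factors the projection. Later work identified the quantity in the criterion with the trace of the curvature \cite{HJK} and related the Bergman case to the Hardy case \cite{DKKS}. As far as we know, all existing proofs of sufficiency rest on \cite{TW2} or on a corona theorem.

The proof given here rests on neither. Let $f$ be the exterior product of the vectors in a frame. The curvature condition says that $f$ can be normalized to be bounded above and below, and we use $f$ twice. Contracting $f$ with constant vectors gives bounded sections, which the Beurling--Lax theorem assembles into a bounded frame (Section \ref{s32}). Multiplying by $f$ turns the distance to the bundle into the norm of a holomorphic function. This lets us write down a subharmonic function whose mean value inequality is the required operator estimate (Section \ref{s21}).

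Several ingredients have earlier sources. Identity \eqref{defect} is what Agler's model says about eigenvectors, and the curvature formula \eqref{curv} is known \cite{HJK}. The use of minors in matrix corona problems goes back to Fuhrmann \cite{F}; see also \cite{TZ}. The invariant subspace in Section \ref{s32} appears in the introduction of \cite{TW2}. A bounded potential can also be turned into a bounded frame by Wiener--Masani factorization, as is done in another setting in \cite{DGX}. The statement of Lemma \ref{key} is a dual $H^2$ form of the Fuhrmann--Vasyunin corona theorem (see \cite{N,TW1}). Our proof of it descends from Wolff's method: the product rule device in \eqref{prod} comes from the version of that method in \cite{G}, and pairing against the left inverse $(F^*F)^{-1}F^*$ is as in \cite{TW1}. What we contribute is the direct passage from the curvature to a frame, and the reduction of the remaining analysis to the subharmonicity of \eqref{U}. The method needs finite rank, which is the setting of Theorem \ref{main}; it does not replace \cite{TW2} in infinite rank.

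\section{Preliminaries}

Fix positive integers $n$ and $m$. Let $\cM_n$ be the Hilbert space of holomorphic functions on $\D$ with reproducing kernel $k_\la(z)=(1-\bar\la z)^{-n}$. It is the Hardy space if $n=1$ and a weighted Bergman space if $n\ge2$. Write $\cM_{n,\C^m}$ for its $\C^m$-valued version and $S^*$ for the adjoint of multiplication by $z$ on $\cM_{n,\C^m}$. The eigenspaces
$$
\ker(S^*-\la)=\{k_{\bar\la}e: e\in\C^m\},\qquad \la\in\D,
$$
have dense span, and
\begin{equation}\label{kernel}
\La k_{\bar\la}e,k_{\bar\mu}\tilde e\Ra=(1-\la\bar\mu)^{-n}\La e,\tilde e\Ra .
\end{equation}

An operator $T$ on a Hilbert space $H$ is an \emph{$n$-hypercontraction} if $\sum_{i=0}^k(-1)^i\binom ki T^{*i}T^i\ge0$ for $k=1,\dots,n$.

The exterior power $\Lambda^pH$ is a Hilbert space with inner product
$$
\La x_1\wedge\dots\wedge x_p,\;y_1\wedge\dots\wedge y_p\Ra=\det(\La x_i,y_j\Ra).
$$
Let $F:\C^m\to H$ be injective, let $f=F_1\wedge\dots\wedge F_m$ be the product of its columns, and let $P$ be the orthogonal projection onto $\ran F$. Then
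\begin{equation}\label{wedge}
|f|^2=\det F^*F,\qquad \La f\wedge x,f\wedge y\Ra=|f|^2\La (I-P)x,y\Ra .
\end{equation}
For the second formula, replace $x$ and $y$ by $(I-P)x$ and $(I-P)y$. This does not change the exterior products and makes the matrix of inner products block diagonal.

The only result we quote, beyond elementary function theory, is the following; see \cite[Lecture I]{N}.

\begin{thm}[Beurling--Lax--Halmos]\label{BL}
A nonzero closed subspace of $H^2_H$ that is invariant under multiplication by $z$ has the form $\Theta H^2_E$. Here $E$ is a Hilbert space and $\Theta$ is a holomorphic function on $\D$ whose values are contractions from $E$ to $H$ and whose boundary values are isometries almost everywhere.
\end{thm}

\section{Main results}

A \emph{frame} for a family of $m$-dimensional subspaces of $H$ is a holomorphic function whose value at $z$ is an injective operator $\C^m\to H$ with range the subspace at $z$. Where two frames are both defined, they differ by an invertible holomorphic matrix factor on the right. We consider operators $T$ on $H$ such that
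\begin{itemize}
\item[(a)] $T$ is an $n$-hypercontraction;
\item[(b)] the spaces $\ker(T-\la)$, $\la\in\D$, have dense span in $H$; and
\item[(c)] these spaces have dimension $m<\infty$ and admit a frame near each point of $\D$.
\end{itemize}
Let $\Pi(\la)$ be the orthogonal projection onto $\ker(T-\la)$. A \emph{bundle map} is a holomorphic map that sends each fiber linearly to the fiber over the same point.

\begin{thm}[Douglas--Kwon--Treil]\label{main}
Under assumptions {\rm(a)--(c)}, the following are equivalent:
\begin{enumerate}
\item $TA=AS^*$ for a bounded invertible operator $A:\cM_{n,\C^m}\to H$.
\item There are a bijective bundle map $\Psi$ from the eigenvector bundle of $S^*$ to that of $T$ and a constant $c>0$ such that
$$
c^{-1}\|v\|\le|\Psi(v)|\le c\|v\|,\qquad v\in\ker(S^*-\la),\ \la\in\D.
$$
\item The equation
$$
\Delta\vf(z)=|\p\Pi(z)|^2-\frac{mn}{(1-|z|^2)^2}
$$
has a bounded solution $\vf$ on $\D$.
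\end{enumerate}
\end{thm}

The two corollaries in \cite{DKT} also follow. The first is stated there for contractions, an assumption we do not need.

\begin{cor}\label{c1}
Theorem \ref{main} holds with {\rm(a)} replaced by the single inequality $\sum_{i=0}^n(-1)^i\binom ni T^{*i}T^i\ge0$.
\end{cor}

\begin{cor}\label{c2}
Theorem \ref{main} holds, for every $n$, for subnormal contractions that satisfy {\rm(b)} and {\rm(c)}.
\end{cor}

\begin{rem}
The right side of the equation in (3) is real and smooth, so we may take $\vf$ to be real and smooth.
\end{rem}

In Section \ref{sbundle} we restate (2) and (3) in terms of an auxiliary bundle. That (1) implies (2) and (2) implies (3) is then immediate (Section \ref{s123}). The converse implications are proved in Sections \ref{s32} and \ref{s21}.

\section{Structure of the eigenvector bundle}\label{sbundle}

\subsection{The defect bundle}
By (a), we can define
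$$
D:=\Big(\sum_{i=0}^n(-1)^i\binom ni T^{*i}T^i\Big)^{1/2}.
$$
If $Tx=\la x$ and $Ty=\mu y$, the binomial theorem gives
\begin{equation}\label{defect}
\La Dx,Dy\Ra=(1-\la\bar\mu)^n\La x,y\Ra .
\end{equation}
In particular, $D$ is injective on $\ker(T-\la)$ for $\la\in\D$. Put
$$
\cN(\la):=D\ker(T-\la).
$$
The map $\gamma\mapsto F=D\gamma$ is a bijection from the frames of the eigenvector bundle of $T$ to the frames of $\cN$, and
\begin{equation}\label{gram}
F^*F=(1-|z|^2)^n\gamma^*\gamma .
\end{equation}

\begin{lm}\label{frame}
Statement {\rm(2)} holds if and only if $\cN$ has a frame $F$, defined on all of $\D$, such that for some $c>0$,
\begin{equation}\label{good}
c^{-1}|e|\le|F(z)e|\le c|e|,\qquad z\in\D,\ e\in\C^m.
\end{equation}
\end{lm}

\begin{proof}[Proof of Lemma \ref{frame}]
Bijective bundle maps $\Psi$ correspond to frames $\gamma$ on $\D$ through $\Psi(k_{\bar\la}e)=\gamma(\la)e$. For $F=D\gamma$ and $e\neq0$, \eqref{kernel} and \eqref{gram} give $|\gamma(\la)e|/\|k_{\bar\la}e\|=|F(\la)e|/|e|$.
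\end{proof}

\subsection{Calculation of the curvature}

\begin{lm}\label{calc}
Let $F$ be any holomorphic function whose values are injective operators $\C^m\to H$. Put $G=F^*F$ and $F^+=G^{-1}F^*$, so that $P=FF^+$ is the orthogonal projection onto $\ran F$. Then
\begin{align}
\db F^+&=G^{-1}F'^*(I-P),\label{dbar}\\
\Delta\log\det G&=|\p P|^2.\label{curv}
\end{align}
\end{lm}

\begin{proof}[Proof of Lemma \ref{calc}]
Since $\db G=F'^*F$, we have
$$
\db F^+=G^{-1}F'^*-G^{-1}F'^*FG^{-1}F^*,
$$
which is \eqref{dbar}. Next, $\p\log\det G=\tr(F^+F')$, so
$$
\Delta\log\det G=\tr\big(G^{-1}F'^*(I-P)F'\big).
$$
Finally, $\p P=(\db P)^*=(F\,\db F^+)^*=(I-P)F'G^{-1}F^*$, and the squared Hilbert--Schmidt norm of this operator is the same trace.
\end{proof}

Apply \eqref{curv} to a local frame $\gamma$ of the eigenvector bundle. Using \eqref{gram} and $\Delta\log(1-|z|^2)=-(1-|z|^2)^{-2}$, we find that every local frame $F$ of $\cN$ satisfies
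\begin{equation}\label{potential}
\Delta\log\det F^*F=|\p\Pi|^2-\frac{mn}{(1-|z|^2)^2}.
\end{equation}

\section{Proof of ``(1) implies (2)'' and ``(2) implies (3)''}\label{s123}

If (1) holds, take for $\Psi$ the restriction of $A$ to the eigenspaces. If (2) holds, take $F$ as in Lemma \ref{frame}. The function $\vf=\log\det F^*F$ is bounded by \eqref{good} and solves the equation by \eqref{potential}. \qed

\section{Proof of ``(3) implies (2)''}\label{s32}

Let $\vf$ be a bounded real solution of the equation in (3). We first show that $\cN$ has many bounded sections.

\begin{lm}\label{sections}
There is a constant $M$ with the following property. For every $\la\in\D$ and every unit vector $x\in\cN(\la)$, there is a holomorphic $s:\D\to H$ such that $s(\la)=x$, and $s(z)\in\cN(z)$ and $|s(z)|\le M$ for all $z\in\D$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{sections}]
Let $F$ be a frame of $\cN$ on a small disk. By \eqref{potential}, $\vf-\log\det F^*F$ is harmonic there, so it equals $\log|g|^2$ for a zero-free holomorphic function $g$. Then $f=g\,F_1\wedge\dots\wedge F_m$ is holomorphic and satisfies
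$$
f(z)\in\Lambda^m\cN(z),\qquad |f(z)|^2=e^{\vf(z)}.
$$
The space $\Lambda^m\cN(z)$ is a line. So two local functions with these properties differ by a holomorphic factor of modulus one, that is, by a constant. Hence $f$ continues along every path in $\D$, and by the monodromy theorem it extends to $\D$ with the same properties. Put $M=\sup|f|/\inf|f|<\infty$.

Complete $x$ to an orthonormal basis $x,x_2,\dots,x_m$ of $\cN(\la)$, and define $J:H\to\Lambda^mH$ by $Jy=y\wedge x_2\wedge\dots\wedge x_m$ (so $J=I$ if $m=1$). By \eqref{wedge}, $J^*J$ is the orthogonal projection onto $\{x_2,\dots,x_m\}^\perp$. We have $f(\la)=\alpha Jx$ with $|\alpha|=|f(\la)|$. Set
$$
s(z):=\alpha^{-1}J^*f(z).
$$
Then $s(\la)=x$ and $|s|\le M$. If $y\perp\cN(z)$, then $\La f(z),Jy\Ra$ is a determinant with a zero column, so $\La s(z),y\Ra=0$. Thus $s(z)\in\cN(z)$.
\end{proof}

The space
$$
\cK:=\{h\in H^2_H: h(z)\in\cN(z)\text{ for all }z\in\D\}
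$$
is closed, nonzero and invariant under multiplication by $z$. Write $\cK=\Theta H^2_E$ as in Theorem \ref{BL}, and fix $\la\in\D$. The contraction $\Theta(\la)$ maps $E$ into $\cN(\la)$.

It is injective. Indeed, if $\Theta(\la)e=0$, then $\Theta(z)e/(z-\la)$ belongs to $\cK$; its value at $\la$ lies in $\cN(\la)$ by continuity. So it equals $\Theta g$ for some $g\in H^2_E$. As multiplication by $\Theta$ is isometric, $e=(z-\la)g$, and hence $e=0$.

It is also onto, with inverse of norm at most $M$. Indeed, given a unit vector $x\in\cN(\la)$, write the section from Lemma \ref{sections} as $s=\Theta g$ with $g\in H^2_E$. Then $|g|=|s|\le M$ almost everywhere on $\T$. Therefore $|g(\la)|\le M$, while $\Theta(\la)g(\la)=x$.

Thus $E$ can be identified with $\C^m$, and $\Theta$ is a frame of $\cN$ with $M^{-1}|e|\le|\Theta(z)e|\le|e|$. Lemma \ref{frame} gives (2). \qed

\section{Proof of ``(2) implies (1)''}\label{s21}

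The following lemma is the estimate needed for $n=1$. The general case will follow from it by summing a series.

\begin{lm}\label{key}
Let $F$ be a holomorphic function on $\D$ whose values are operators $\C^m\to H$ with $|F(z)|\le1$ and $|F(z)e|\ge\delta|e|$ for all $e\in\C^m$, where $\delta>0$. Given finitely many $\la_j\in\D$ and $e_j\in\C^m$, put
$$
v(z)=\sum_j\frac{e_j}{1-\la_j\bar z},\qquad
a(z)=\sum_j\frac{F(\la_j)e_j}{1-\la_j\bar z}.
$$
Then $\|a\|\le\|v\|\le C\|a\|$ in the norm of $L^2(\T)$, where $C$ depends only on $m$ and $\delta$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{key}]
Replacing $F(z)$ by $F(rz)$ and letting $r\to1$ at the end, we may assume that $F$ is holomorphic and satisfies the hypotheses near $\overline\D$. The function
$$
b(z):=z\sum_j\frac{F(z)-F(\la_j)}{z-\la_j}\,e_j
$$
is holomorphic, vanishes at $0$, and satisfies
$$
Fv=a+b\quad\text{on }\T.
$$
Since $a$ is antiholomorphic, $a\perp b$ in $L^2(\T)$, and so $\|a\|\le\|Fv\|\le\|v\|$.

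For the other inequality, use the notation of Lemma \ref{calc} and put
$$
f:=F_1\wedge\dots\wedge F_m,\qquad \omega:=f\wedge b,\qquad \psi:=\La F^+b,v\Ra .
$$
Note that $f$ and $\omega$ are holomorphic and that $|f|\le1$. We claim that for some $K=K(m,\delta)>0$ the function
\begin{equation}\label{U}
U:=(1+|F|^2)\Big(\frac18|v|^2+K|\omega|^2\Big)-\re\psi
\end{equation}
is subharmonic.

The claim gives the lemma. On $\T$ we have $b=Fv-a$ and $f\wedge Fv=0$, so
$$
|\omega|=|f\wedge a|\le|a|,\qquad
\re\psi=|v|^2-\re\La F^+a,v\Ra\ge\frac12|v|^2-\frac{|a|^2}{2\delta^2}.
$$
Also $\psi(0)=0$, because $b(0)=0$. Therefore
$$
0\le U(0)\le\int_\T U\le\Big(2K+\frac1{2\delta^2}\Big)\|a\|^2-\frac14\|v\|^2 .
$$

To prove the claim, put $R=(\det G)^{-1}G^{-1}$. Since $\db b=0$ and $\p v=0$, formulas \eqref{dbar} and \eqref{wedge} give
$$
\db\psi=\La(I-P)b,\,F'G^{-1}v\Ra=\La\omega,\,f\wedge F'Rv\Ra .
$$
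As $f$ and $F'$ are holomorphic, it follows that
$$
\Delta\psi=\La\omega',\,f\wedge F'Rv\Ra+\La\omega,\,f\wedge F'\,\db(Rv)\Ra .
$$
From $\delta^2I\le G\le I$ and $\db G=F'^*F$ we get $|R|\le C_0$ and $|\db R|\le C_0|F'|$, with $C_0=C_0(m,\delta)$. Let $u=\bar v$ be the coordinatewise conjugate of $v$. It is holomorphic, $|u|=|v|$, and $|u'|=|\db v|$. Hence
$$
|\Delta\psi|\le C_0XY,\quad\text{where}\quad X:=|u'|+|F'||u|,\quad Y:=|\omega'|+|F'||\omega| .
$$

Now regard $F$ as a vector in the Hilbert space of Hilbert--Schmidt operators. For any holomorphic function $h$ with values in a Hilbert space, the product rule gives $|F'||h|=|F'\otimes h|\le|(F\otimes h)'|+|h'|$. So
\begin{equation}\label{prod}
\big(|h'|+|F'||h|\big)^2\le5\big(|h'|^2+|(F\otimes h)'|^2\big)=5\,\Delta\big[(1+|F|^2)|h|^2\big].
\end{equation}
Taking $h=u$ and $h=\omega$, we obtain
$$
\Delta U\ge\frac1{40}X^2+\frac K5Y^2-C_0XY,
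$$
which is nonnegative for $K=50C_0^2$.
\end{proof}

Assume (2), and let $F=D\gamma$ be the frame from Lemma \ref{frame}. After multiplying $\gamma$ by a constant, we may assume that $F$ satisfies the hypotheses of Lemma \ref{key}. Fix finitely many points $\la_j\in\D$, and for vectors $x_j$ in a Hilbert space write
$$
Q_n(x_j):=\sum_{i,j}\frac{\La x_i,x_j\Ra}{(1-\la_i\bar\la_j)^n}.
$$
Then $Q_1(x_j)$ is the squared $L^2(\T)$ norm of $\sum_j x_j/(1-\la_j\bar z)$, so Lemma \ref{key} is the case $n=1$ of
\begin{equation}\label{Q}
Q_n(F(\la_j)e_j)\le Q_n(e_j)\le C^2Q_n(F(\la_j)e_j).
\end{equation}
The Taylor coefficients $c_p$ of $(1-t)^{1-n}$ are nonnegative, and
$$
Q_n(x_j)=\sum_{p\ge0}c_p\,Q_1(\la_j^px_j).
$$
Applying the case $n=1$ to the vectors $\la_j^pe_j$ and summing over $p$ gives \eqref{Q} for every $n$.

By \eqref{kernel} and \eqref{defect},
$$
Q_n(e_j)=\Big\|\sum_jk_{\bar\la_j}e_j\Big\|^2,\qquad
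Q_n(F(\la_j)e_j)=\Big|\sum_j\gamma(\la_j)e_j\Big|^2 .
$$
Thus \eqref{Q} says that
$$
A:\ \sum_jk_{\bar\la_j}e_j\longmapsto\sum_j\gamma(\la_j)e_j
$$
is well defined and is bounded above and below. Its domain is dense in $\cM_{n,\C^m}$, and its range is dense in $H$ by (b). It therefore extends to a bounded invertible operator. The relation $TA=AS^*$ holds on each $k_{\bar\la}e$, hence everywhere. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of corollaries}

\begin{proof}[Proof of Corollary \ref{c1}]
Assumption (a) was used only to define $D$, and the stated inequality suffices for that.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
The minimal normal extension $N$ of $T$ is a contraction. For $x\in H$,
$$
\sum_{i=0}^n(-1)^i\binom ni|T^ix|^2=\La(I-N^*N)^nx,x\Ra\ge0,
$$
so Corollary \ref{c1} applies.
\end{proof}

\end{document}
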